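# All-Order Constant-Depth Multi-Product Formula: Trotter Error Mitigation at the Light-Cone Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A constant-depth multi-product formula (cd-MPF) classically combines Trotter circuits that share a depth $d$ and differ only in their layer angles. The existing construction cancels the leading Trotter error and leaves an error of order $d^{-4}$. We construct a cd-MPF that cancels all orders together, with sampling overhead as close to one as desired. For a lattice Hamiltonian of size $N$ evolved for time $T$, its error is at most $2(d_*/d)^{d/4}$. The threshold $d_*$ is $O(N^{2/5}T^{6/5})$ when the base circuit is Leapfrog, and $T\,\mathrm{polylog}(NT)$ when it is a polygon product formula. Precision $\varepsilon$ thus costs only an additive $\log(1/\varepsilon)/\log\log(1/\varepsilon)$ in worst-case depth, which matches the light-cone lower bound. For local observables the depth is independent of $N$. For two bounded sub-Hamiltonians we determine the smallest possible error to be $[\Theta(T)/(d+1)]^{d+1}$.

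## I. Introduction

Real-time evolution of lattice models is among the first tasks expected of a digital quantum processor. The usual method is a product formula [1,2], which alternates evolutions under a few simple parts of the Hamiltonian. It needs no ancillas and respects the geometry of the model. At any fixed order, however, its Trotter error falls only as a power of the depth, and each added layer brings more physical noise.

Several methods improve on this power law. Richardson extrapolation combines circuits with different step sizes and needs depth polylogarithmic in $1/\varepsilon$ [3–5]. Error compensation inserts randomly sampled Pauli operations [6]. Its ancilla-free forms are high-order nested-commutator compensation (HNCC) [7], which bounds the largest gate count, and probabilistic Trotter error reversal (PTER) [8], which is unbiased and bounds the mean gate count. The recent polygon product formula reaches depth $T\log^{2+o(1)}(NT/\varepsilon)$ with a single circuit [9], and ancillas allow $T\log(NT/\varepsilon)$ [10]. In all of these worst-case bounds, a function of the precision multiplies the evolution time.

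Bark *et al.* [11], building on Ref. [12], treat the depth as the fixed resource. Their cd-MPF combines two circuits with the Leapfrog gate layout and different angles, which improves the error from $d^{-2}$ to $d^{-4}$. They leave the cancellation of higher orders open.

How small can the error of such a combination be? We show that it can decay as $d^{-\Theta(d)}$, the rate at which information leaks out of the light cone of the circuit. The main step is an exact identity that generates any nested commutator from the Trotter layers themselves, at a cost linear in the system size.

Section II sets up the model, and Sec. III gives the limit imposed by the depth. Section IV presents the construction and its error bounds. Section V compares it with earlier methods, and Sec. VI adds physical noise. The proofs are in Methods.

## II. Product formula and Trotter error

We consider finite-dimensional Hamiltonians
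$$H=\sum_{\mu=1}^K H_\mu,\qquad K\ge2 .$$
Each *layer* $H_\mu$ is a sum of at most $N$ commuting Hermitian terms of norm at most $J$. Each term fails to commute with at most $b\ge1$ terms of any one layer. We treat $K$ and $b$ as constants and assume $JT\ge1$. All models of Ref. [11] have $K=b=2$. The case $N=b=1$ describes arbitrary sub-Hamiltonians of norm at most $J$.

Write $\mathcal L_X=-i[X,\cdot\,]$, $\mathcal L_\mu=\mathcal L_{H_\mu}$ and $\mathcal L=\mathcal L_H$. Every unitary channel $\mathcal W$ satisfies $\mathcal W\mathcal L_X\mathcal W^{-1}=\mathcal L_{\mathcal W(X)}$.

A *circuit of depth $d$* is a product of at most $d$ channels $e^{\theta\mathcal L_\mu}$ with real angles. For $K=2$, all such circuits fit on one alternating pattern of $d+1$ layers, which is the Leapfrog layout. A *cd-MPF of depth $d$* is a real combination of these circuits,
$$\Phi=\sum_i c_i\mathcal W_i,\qquad \sum_i c_i=1,\qquad \gamma=\sum_i|c_i| .$$
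Its angles and weights may depend on $K,b,N,J,T$, but not otherwise on $H$. Its error is $\|\Phi-e^{T\mathcal L}\|_\diamond$.

To measure an observable $O$, one runs circuit $i$ with probability $|c_i|/\gamma$ and multiplies the outcome by $\gamma\,\mathrm{sgn}\,c_i$. Statistical precision $\varepsilon\|O\|$ then takes $O(\gamma^2/\varepsilon^2)$ shots.

The construction starts from a base product formula with $q\ge2$ factors,
$$S(t)=e^{a_qt\mathcal L_{\mu_q}}\cdots e^{a_1t\mathcal L_{\mu_1}} .$$
Fix a number $A\ge\max\{K,\sum_j|a_j|\}$. The formula has order $n$ if $S(t)=e^{t\mathcal L}+O(t^{n+1})$ as a series in noncommuting variables $\mathcal L_\mu$. Leapfrog has $n=2$, $q=2K-1$ and $A=K$.

We describe the Trotter error by its generator [2,8]. Let $S_j$ be the product of the $j$ rightmost factors of $S$. Differentiating $M(t)=S(t)^{-1}e^{t\mathcal L}$ gives
$$M'=S^{-1}(\mathcal LS-S')\,M=\mathcal L_{E(t)}M,\qquad E(t)=S^{-1}(H)-\sum_j a_jS_j^{-1}(H_{\mu_j}). \tag{1}$$
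Expanding the exponentials gives $E(t)=\sum_k t^kE_k$, with
$$E_k=\sum_{\nu_0,\dots,\nu_k}e_\nu C_\nu,\qquad C_\nu=\mathcal L_{\nu_k}\cdots\mathcal L_{\nu_1}H_{\nu_0},\qquad \sum_\nu|e_\nu|\le\frac{2A^{k+1}}{k!}. \tag{2}$$
The bound holds because the degree-$k$ coefficients of each $S_j^{-1}$ have absolute sum at most $A^k/k!$. The expansion is not unique, and any Hamiltonian-independent choice that gives the same $\mathcal L_{E_k}$ may be used. For a formula of order $n$ we take $e_\nu=0$ when $k<n$.

We measure the error of one step by
$$\lambda(t)=\sum_{k\ge0}\frac{\rho_k\,t^{k+1}}{k+1},\qquad \rho_k=\kappa_k\sum_\nu|e_\nu|,\qquad \kappa_k=2NJ\,k!\,(2bJ)^k . \tag{3}$$
The factorials in Eqs. (2) and (3) cancel, so
$$\rho_k\le 2Ng^{k+1},\qquad g=2bAJ . \tag{4}$$
The series $\lambda(t)$ therefore converges for $gt<1$, whatever the system size.

## III. Trade-off between Trotter error and circuit depth

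A circuit of depth $d$ carries no information beyond $d$ sites, while the exact evolution has a tail outside that range. Classical post-processing cannot recover this tail. The following bound adapts the standard no-fast-forwarding argument [13].

**Proposition 1.** *For every $d$, there are an XY chain of $d+2$ spins with couplings at most $J$ and a single-site observable of norm one with the following property. Every linear combination of depth-$d$ nearest-neighbor circuits has, on some input, a bias of at least*
$$\min\Big\{1,\ \frac{2JT}{\pi(d+1)}\Big\}^{d+1}. \tag{5}$$
*The same bound holds for the worst-case error of a cd-MPF with $N=b=1$.*

Equivalently, an error $\varepsilon<1$ requires
$$d+1=\Omega\Big(JT+\frac{\log(1/\varepsilon)}{\log\big(e+\log(1/\varepsilon)/JT\big)}\Big), \tag{6}$$
however large $\gamma$ is allowed to be.

## IV. All-order constant-depth multi-product formula

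The number of independent commutators in $E_k$ grows exponentially with $k$. We avoid solving cancellation conditions for them by sampling each one directly. The tool is an interpolation formula of Boas [14], a case of which serves as a parameter-shift rule in Ref. [15].

**Lemma 1 (Boas).** *For $0<\varphi\le\pi/2$ and $m\in\mathbb Z$, let $\beta_m=\varphi+m\pi$ and $u_m=(-1)^m\sin\varphi/\beta_m^2$. Then $\sum_m|u_m|=1/\sin\varphi$ and $\sum_m u_m=\cot\varphi$. Every finite sum $f(s)=\sum_{|\omega|\le\sigma}e^{i\omega s}Y_\omega$ satisfies*
$$f'(0)=\sigma\sum_m u_m\big[f(\beta_m/\sigma)-f(0)\big]. \tag{7}$$

A layer has bandwidth $\sigma=2NJ$, so applying Eq. (7) to each factor of a commutator would cost $N^{k+1}$. When the layer acts on a nested commutator of $j$ terms, however, only frequencies up to $2jbJ$ occur. The system size then enters only once.

**Lemma 2.** *For each $C_\nu$ in Eq. (2), each sign and each $\varphi$, there are Hamiltonian-independent weights $c_i$ and circuits $\mathcal V_i$ of depth $2k+1$ such that*
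$$\pm\mathcal L_{C_\nu}=\sum_i c_i(\mathcal V_i-1),\qquad \sum_i|c_i|=\frac{\kappa_k}{\sin\varphi},\qquad \sum_i c_i=\kappa_k\cot\varphi . \tag{8}$$

For Leapfrog with $K=2$ and $H_1$ in the outer layers, the leading term is
$$E_2=\tfrac18\mathcal L_1^2H_2-\tfrac14\mathcal L_2^2H_1 .$$
These are the two structures cancelled in Ref. [11]. Here the first is generated by the three-layer circuits $e^{s\mathcal L_1}e^{\theta\mathcal L_2}e^{-s\mathcal L_1}$, and the second by the same circuits with the layers exchanged.

The cd-MPF uses $r$ steps of length $\tau=T/r$ and keeps $w=d-qr$ layers in reserve. One circuit is sampled as follows.

1. For each step and each $k$, draw times from a Poisson process on $[0,\tau]$ with rate $\rho_kt^k/\sin\varphi$.
2. For each drawn time, choose $\nu$ with probability proportional to $|e_\nu|$. Then choose a circuit from the expansion (8) of $\mathrm{sgn}(e_\nu)\mathcal L_{C_\nu}$ with probability proportional to $|c_i|$, and record the sign of $c_i$.
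3. Apply these circuits in time order, just before the factor $S(\tau)$ of their step. The sign of the sample is the product of the recorded signs.
4. If the inserted circuits need more than $w$ layers in total, run $S(\tau)^r$ instead.

Cancelling the error generator by signed sampling is the idea of PTER [8]. The trade-off governed by $\varphi$ parallels that of Ref. [16], and HNCC [7] also cuts off the total order of its corrections. Those methods use Pauli expansions of a known Hamiltonian, which Lemma 2 makes unnecessary.

**Theorem 1.** *Let $0<\delta\le1$, and let $r_0\ge1$ satisfy $r_0\,\lambda(T/r_0)^2\le\delta$. For every $d\ge d_*=8qr_0$, there is a cd-MPF of depth $d$ with $\gamma\le e^\delta$ and*
$$\|\Phi-e^{T\mathcal L}\|_\diamond\le 2\,(d_*/d)^{d/4}. \tag{9}$$
*Without step 4, there is an exactly unbiased estimator with $\gamma\le e^\delta$ and mean depth at most $d_*$. With $\ell=\log(16NJT/\delta)$, the threshold can be taken as follows.*

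- *(a) For a base formula of fixed order $n\ge1$, $d_*=O\big(JT\,(N^2JT/\delta)^{1/(2n+1)}\big)$.*
- *(b) For Suzuki formulas of optimized order, $d_*=JT\,e^{O(\sqrt\ell)}$.*
- *(c) For the polygon formula of Ref. [9], $d_*=O(JT\,\ell^3\log^2\ell)$.*

The base formula is chosen independently of the target precision. Inverting Eq. (9), error $\varepsilon$ is reached at depth
$$d=O\Big(d_*+\frac{\log(1/\varepsilon)}{\log\big(e+\log(1/\varepsilon)/d_*\big)}\Big). \tag{10}$$
This matches Eq. (6) up to a constant factor once $\log(1/\varepsilon)\ge d_*^2/JT$. In case (c), the condition reads $\log(1/\varepsilon)\ge JT\,\mathrm{polylog}(NJT)$ at fixed $\delta$.

For a local observable, the dependence on $N$ disappears. Light-cone truncation has been used for the same purpose with ordinary product formulas [2] and with extrapolation [17]. Say that a term is within distance $1$ of $O$ if it fails to commute with $O$. It is within distance $s+1$ if it is within distance $s$, or fails to commute with a term that is.

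**Theorem 2.** *Suppose that, for every $s\ge1$, each layer has at most $cs^D$ terms within distance $s$ of $O$. Let $d_*(N)$ be the threshold of Theorem 1, and put*
$$\xi(d)=\sup_{d'\ge d}\ \frac{d_*\big(c(2d')^D\big)}{d'} .$$
*If $\xi(d)\le1/2$, then the depth-$d$ formula designed for $N=c(2d)^D$, run on a lattice of any size, estimates $O$ with bias at most $10\,\xi(d)^{d/4}\|O\|$.*

At fixed $\delta$, Leapfrog on a chain gives $\xi(d)=O\big([(JT)^2/d]^{3/5}\big)$. In any dimension, case (c) gives a bias of at most $10(d_{\rm loc}/d)^{d/8}\|O\|$ for $d\ge4d_{\rm loc}$, where $d_{\rm loc}=JT\log^{3+o(1)}(JT)$.

The exponents in Eqs. (5) and (9) differ by a factor of four. For bounded sub-Hamiltonians this gap can be closed.

**Theorem 3.** *Let $K=2$, $\|H_\mu\|\le J$ and $d\ge96JT$. There is a cd-MPF of depth $d$ with*
$$\|\Phi-e^{T\mathcal L}\|_\diamond\le\Big(\frac{12e\,JT}{d+1}\Big)^{d+1},\qquad \gamma\le\exp\Big[\frac{(4JT)^3}{\lfloor d/6\rfloor^2}\Big]+e^{-d/3}. \tag{11}$$

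By Proposition 1, the best worst-case error at depth $d$ is therefore $[\Theta(JT)/(d+1)]^{d+1}$. It is attained with $\gamma\to1$ as $d/(JT)^{3/2}\to\infty$, so large weights can improve only the constant in the base.

## V. Comparison of Trotter formulas

Table I collects the depth bounds for lattice Hamiltonians.

**Table I.** Worst-case depth, unless marked as a mean, at $J=1$ and fixed $\delta$. Here $\Lambda=\log(1/\varepsilon)$, $\ell\simeq\log(NT)$, and $n$ is a fixed order. The HNCC and PTER entries are gate counts divided by $N$. The extrapolation entry is as tabulated in Ref. [7].

| Method | Depth | Extra operations |
|---|---|---|
| Two-circuit cd-MPF [11] | $\varepsilon^{-1/4}$ at fixed $N,T$ | none |
| Extrapolation [4,5] | $T(NT)^{1/n}\Lambda^{2+1/n}$ | none |
| HNCC [7] | $T(NT)^{1/(2n+1)}\Lambda^{1+2/(2n+1)}$ | Pauli rotations |
| PTER [8] (mean, unbiased) | $T(NT)^{1/(2n+1)}$ | Pauli rotations |
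| Polygon formula [9] | $T(\ell+\Lambda)^2\log^2(\ell+\Lambda)$ | none |
| Lieb–Robinson blocks [10] | $T(\ell+\Lambda)$ | ancillas |
| **Theorem 1(a), Leapfrog** | $N^{2/5}T^{6/5}+\Lambda/\log(e+\Lambda/d_*)$ | none |
| **Theorem 1(c)** | $T\ell^3\log^2\ell+\Lambda/\log(e+\Lambda/d_*)$ | none |
| **Theorem 1(c) (mean, unbiased)** | $T\ell^3\log^2\ell$ | none |
| Lower bound, Eq. (6) | $T+\Lambda/\log(e+\Lambda/T)$ | |

Theorem 1(c) improves on extrapolation and HNCC in each of $N$, $T$ and $\varepsilon$. Its unbiased form replaces the power of $NT$ in PTER by a polylogarithm. It improves on the polygon formula when $\Lambda\gg\ell^{3/2}$, and on the ancilla-assisted bound when $\Lambda\gg\ell^3\log^2\ell$.

At lower precision, the polygon formula alone is shallower by up to a factor $\ell$. References [9,10] also prepare the evolved state, whereas a cd-MPF returns expectation values. At a fixed order $n$, PTER and HNCC have a smaller power of $N$ than case (a).

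## VI. Optimal circuit depth under explicit noise

Suppose that each layer is implemented with diamond-norm error at most $p$. Each circuit then deviates by at most $pd$, and the total error is at most
$$e^\delta\,p\,d+2(d_*/d)^{d/4}.$$
At fixed $N$ and $T$, setting $\varepsilon=p$ in Eq. (10) gives a total error
$$O\Big(p\,\frac{\log(1/p)}{\log\log(1/p)}\Big).$$
The same error budget gives $O(p^{2/3})$ for Leapfrog and $O(p^{4/5})$ for the two-circuit cd-MPF. With all orders cancelled, the optimized error is almost linear in the noise rate.

## VII. Discussion

Varying only the layer angles of a Trotter circuit is enough to lower its error from $d^{-4}$ to $d^{-\Theta(d)}$, and locality forbids a faster decay. The circuits need only global control of each layer. Each of them also preserves every symmetry that the layers share.

The results are analytical, and the constants have not been optimized. We make no claim of an advantage at the depths simulated in Ref. [11]. The scheme samples many circuits, and their angles have heavy tails, which matters on hardware where a larger angle takes longer. It also needs $g\tau<1$, so the large-step regime raised in Ref. [11] remains open. Two further questions are whether $\ell^3$ can be lowered to $\ell^2$, and whether the exponent of Theorem 3 holds uniformly in the system size.

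## VIII. Methods

*Light-cone bound (Proposition 1).—* Put $m=d+1$ and $J'=\min\{J,\pi m/(2T)\}$. On sites $0,\dots,m$, take
$$H=\sum_{j=1}^m\frac{J_j}{2}\,(X_{j-1}X_j+Y_{j-1}Y_j),\qquad J_j=\frac{J'}{m}\sqrt{j(m+1-j)}\le J .$$
The vacuum has zero energy. On single excitations, $H$ acts as $(2J'/m)S_x$ for spin $m/2$. The amplitude to move from site $0$ to site $m$ is therefore $a=[-i\sin(J'T/m)]^m$.

For the inputs $|\pm\rangle|0\cdots0\rangle$, a suitable observable $\cos\phi\,X_m+\sin\phi\,Y_m$ has final expectation $\pm|a|$. A depth-$d$ circuit gives the same value on both inputs, and so does any linear combination of such circuits. One of the two biases is thus at least $|a|$. The inequality $\sin x\ge2x/\pi$ on $[0,\pi/2]$ gives Eq. (5).

The even and odd layers both preserve the span of the vacuum and the single excitations, and have norm at most $J$ there. Restricting to this subspace proves the claim for $N=b=1$. ∎

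*Shift rule (Lemma 1).—* Since $\cot\beta_m=\cot\varphi$,
$$\frac12\int_{-1}^1(ix+\cot\varphi)\,e^{-i\beta_mx}\,dx=\frac{\sin\beta_m}{\beta_m^2}-\frac{\cos\beta_m}{\beta_m}+\cot\varphi\,\frac{\sin\beta_m}{\beta_m}=u_m .$$
So the $u_m$ are the Fourier coefficients of $(ix+\cot\varphi)e^{-i\varphi x}$ on $[-1,1]$. They are absolutely summable, and hence
$$ix+\cot\varphi=\sum_m u_m e^{i\beta_mx}\qquad(|x|\le1).$$
Setting $x=0$ gives $\sum_m u_m=\cot\varphi$, and setting $x=\omega/\sigma$ then gives Eq. (7). The absolute sum follows from $\sum_m(\varphi+m\pi)^{-2}=\sin^{-2}\varphi$. ∎

*Commutators from layers (Lemma 2).—* Let $G_0=H_{\nu_0}$ and $G_j=\mathcal L_{\nu_j}G_{j-1}$, so that $G_k=C_\nu$. The operator $G_{j-1}$ is a sum of nested commutators $Y$, each built from $j$ terms.

Such a $Y$ commutes with all but at most $jb$ terms of $H_{\nu_j}$. Let $F$ be the sum of those exceptional terms. The other terms of the layer commute with both $F$ and $Y$, so
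$$e^{s\mathcal L_{\nu_j}}Y=e^{-isF}Ye^{isF}.$$
This function of $s$ contains only frequencies $|\omega|\le2\|F\|\le\sigma_j$, where $\sigma_j=2jbJ$. The same is then true of $e^{s\mathcal L_{\nu_j}}G_{j-1}$. Lemma 1 with $\varphi=\pi/2$ gives
$$G_j=\sigma_j\sum_m u_m\,e^{(\beta_m/\sigma_j)\mathcal L_{\nu_j}}G_{j-1},\qquad \sum_m|u_m|=1 .$$
Substituting these identities into one another yields
$$\pm C_\nu=k!\,(2bJ)^k\sum_l\pi_l\,\mathcal U_l(s_lH_{\nu_0}).$$
Here $\pi_l$ is a probability distribution, $s_l=\pm1$, and $\mathcal U_l$ is a circuit of depth $k$. Therefore
$$\pm\mathcal L_{C_\nu}=k!\,(2bJ)^k\sum_l\pi_l\;\mathcal U_l\,(s_l\mathcal L_{\nu_0})\,\mathcal U_l^{-1}.$$

Now apply Lemma 1 to $f(s)=e^{ss_l\mathcal L_{\nu_0}}$, with the given $\varphi$ and $\sigma_0=2NJ$. This produces the circuits $\mathcal U_l\,e^{s_l\beta_m\mathcal L_{\nu_0}/\sigma_0}\,\mathcal U_l^{-1}$, of depth $2k+1$, with weights $\kappa_k\pi_lu_m$. Equation (8) follows. ∎

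*Error and overhead (Theorem 1).—* By Lemma 2, Eq. (1) becomes
$$M'=\big[\mathcal K(t)-\lambda'(t)\cot\varphi\big]M,\qquad \mathcal K(t)=\sum_{k,i}t^kc_{k,i}\mathcal V_{k,i},$$
where $\sum_i|c_{k,i}|=\rho_k/\sin\varphi$ and $\mathcal V_{k,i}$ has depth $2k+1$. Its solution is
$$M(\tau)=e^{-\lambda(\tau)\cot\varphi}\sum_{m\ge0}\int_{0<t_1<\dots<t_m<\tau}\mathcal K(t_m)\cdots\mathcal K(t_1)\,dt_1\cdots dt_m .$$
Inserting this in $e^{T\mathcal L}=[S(\tau)M(\tau)]^r$ gives an exact combination $\sum_i c_i\mathcal W_i$, which is the one sampled in steps 1–3. Trace preservation implies $\sum_i c_i=1$.

Let $w_i$ be the number of inserted layers in $\mathcal W_i$. For $z\ge1$, replacing each $c_{k,i}\mathcal V_{k,i}$ by the number $|c_{k,i}|z^{2k+1}$ turns the ordered integrals into an ordinary exponential:
$$\Gamma(z)\equiv\sum_i|c_i|z^{w_i}=\exp\Big[\frac{r\,\lambda(z^2\tau)}{z\sin\varphi}-r\lambda(\tau)\cot\varphi\Big]. \tag{12}$$
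All the series converge absolutely when this is finite. In particular,
$$\gamma\le\Gamma(1)=\exp\big[r\lambda(\tau)\tan(\varphi/2)\big].$$
Step 4 does not increase $\gamma$, and it changes the map by at most $2\sum_{w_i>w}|c_i|\le2z^{-w}\Gamma(z)$.

Put $\lambda_0=\lambda(T/r_0)$, so that $\lambda_0\le1$ and $r_0\lambda_0^2\le\delta$. For $r\ge r_0$, choose
$$z=\sqrt{r/r_0},\qquad \tan(\varphi/2)=\min\{1,\ \delta/(r_0\lambda_0)\}.$$
The ratio $\lambda(t)/t$ is nondecreasing, so $r\lambda(\tau)\le r_0\lambda_0$ and $\gamma\le e^\delta$. Also $z^2\tau=T/r_0$ and $1/\sin\varphi\le\cot(\varphi/2)$. Hence
$$\ln\Gamma(z)\le\frac rz\,\max\{\lambda_0,\ r_0\lambda_0^2/\delta\}\le\frac rz . \tag{13}$$
The error is therefore at most $2e^r(r_0/r)^{w/2}$.

Given $d\ge8qr_0$, take $r=\lfloor d/(2q)\rfloor$. Then $w\ge d/2$, $r\le d/4$ and $r\ge2d/(5q)\ge r_0$. The error is at most
$$2(er_0/r)^{d/4}\le2(8qr_0/d)^{d/4},$$
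which is Eq. (9).

For the unbiased estimator, take $r=\lceil4r_0\rceil\le5r_0$, so that $z\ge2$. Under the sampling distribution, $\mathbb E\,z^{w_i}=\Gamma(z)/\Gamma(1)\le e^{r/2}$. Jensen's inequality gives $\mathbb E\,w_i\le r/(2\ln2)\le r$. The mean depth is thus at most $(q+1)r\le d_*$.

To obtain Eq. (10), put $y=4\ln(2/\varepsilon)/d_*$. Any $s=d/d_*\ge e+2y/\ln(e+y)$ satisfies $s\ge\sqrt{e+y}$. Then $s\ln s\ge y$, and Eq. (9) is at most $\varepsilon$.

*Thresholds (a) and (b).—* For order $n\ge1$ and $gt\le1/2$, Eq. (4) gives $\lambda(t)\le2N(gt)^{n+1}$. The hypothesis of Theorem 1 therefore holds with
$$r_0=gT\,\max\big\{2,\ (4N^2gT/\delta)^{1/(2n+1)}\big\}.$$
This proves (a). Suzuki's formula of even order $n$ has $q\le2K\,5^{n/2-1}$ and $|a_j|\le1$ [1], so $A=O(5^{n/2})$. Thus $d_*=O\big(5^nJT\,e^{2\ell/(2n+1)}\big)$, and $n=\Theta(\sqrt\ell)$ proves (b).

*Threshold (c).—* The polygon formula comes with an operator-norm guarantee. The next lemma converts any such guarantee into a bound on $\lambda$.

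**Lemma 3.** *Let $A\ge h\ge4$. Suppose that $S(1)$, with each $\mathcal L_\mu$ replaced by $-iH_\mu$, is within $e^{-h}$ of $e^{-iH}$ for all Hermitian matrices $H_\mu$ of norm at most one. Then the expansion (2) can be chosen so that $\lambda\big(1/(18Kg)\big)\le2Ne^{-h/2}$.*

*Proof.* Put $n=\lceil h/4\rceil\le A/2$. Write $R(t)=e^{t\mathcal L}-S(t)=\sum_v R_v\,t^{|v|}v$, a sum over words $v$ in the $\mathcal L_\mu$. The constant term vanishes.

Fix a word $v=\mathcal L_{v_j}\cdots\mathcal L_{v_1}$ with $1\le j\le n$. On the states $|0\rangle,\dots,|j\rangle$, take
$$H_\mu=\sum_{l:\,v_l=\mu}\big(|l\rangle\langle l-1|+|l-1\rangle\langle l|\big),\qquad\|H_\mu\|\le2 .$$
Substitute $-iH_\mu$ for $\mathcal L_\mu$, and let $f(t)=\langle j|R(t)|0\rangle$. Among words of length at most $j$, only $v$ connects $|0\rangle$ to $|j\rangle$. Hence $f(t)=R_v(-it)^j+O(t^{j+1})$.

On the disc $|t|\le\varrho=j/A\le1/2$, we have $|f|\le2e^{2A|t|}\le2e^{2j}$. On its real diameter, the hypothesis gives $|f|\le e^{-h}$. In either half-disc, the harmonic measure of the diameter at a point with $|t|=\varrho/3$ is at least $1-\frac4\pi\arctan\frac13>\frac12$. The two-constants theorem [18] therefore gives $|f|\le\eta e^j$ on that circle, where $\eta=\sqrt2\,e^{-h/2}$. Cauchy's estimate yields
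$$|R_v|\le\eta\,(3eA/j)^j\le\eta\,(3eA)^j/j! .$$
Summing over words, the degree-$j$ coefficients of $R$ have absolute sum at most $\eta B^j/j!$, where $B=3eKA$.

By Eq. (1), $\mathcal L_{E(t)}=S^{-1}(R'-\mathcal LR)$. For $k<n$, the word coefficients of $\mathcal L_{E_k}$ thus have absolute sum at most
$$\sum_{j=0}^k\frac{A^{k-j}}{(k-j)!}\;\eta\,(B+K)\,\frac{B^j}{j!}\le\eta\,\frac{(9KA)^{k+1}}{k!}.$$
By Eq. (2), $\mathcal L_{E_k}$ is a homogeneous Lie polynomial of degree $k+1$. The Dynkin–Specht–Wever theorem [19] says that replacing each of its words by the right-nested commutator multiplies it by $k+1$. Those commutators are the maps $\mathcal L_{C_\nu}$. We obtain an expansion with $\rho_k\le N\eta\,(9Kg)^{k+1}$ for $k<n$.

Using Eq. (4) for $k\ge n$,
$$\lambda\big(1/(18Kg)\big)\le N\eta+2N\cdot36^{-(n+1)}\le2Ne^{-h/2}. \qquad∎$$

We use the following result of Ref. [9], namely its Theorem 1(a) at unit time together with the construction behind it. For each $h\ge4$, there is a Hamiltonian-independent product formula with $q=O(h^2\log^2h)$ factors that is accurate to $e^{-h}$ for all Hermitian $H_\mu$ of norm at most one. It consists of $O(h)$ sequences of Leapfrog steps and their inverses, each of duration one, so $A=O(h)$.

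Apply Lemma 3 and take $r_0=18KgT=O(hJT)$. The condition $4N^2e^{-h}r_0\le\delta$ holds for some $h=O(\ell)$. Then $d_*=8qr_0=O(JT\,\ell^3\log^2\ell)$, which completes the proof of Theorem 1. ∎

*Local observables (Theorem 2).—* Let $H^{(s)}$ keep only the terms within distance $s$ of $O$. Let $O^{(s)}$ be the Heisenberg evolution of $O$ under $H^{(s)}$ for time $T$.

By induction on $j$, Heisenberg evolution through $j$ layers leaves $O$ in the algebra generated by $O$ and the terms within distance $j$. All more distant terms cancel from those $j$ layers. A depth-$d$ circuit therefore acts on $O$ in the same way for $H$, $H^{(d)}$ and $H^{(2d)}$.

Theorem 1 applies to both truncated Hamiltonians with $N=c(2d)^D$. Set $\|O\|=1$ and $x=\xi(d)^{d/4}\le1/2$. The estimate is within $2x$ of both $O^{(d)}$ and $O^{(2d)}$, so $\|O^{(d)}-O^{(2d)}\|\le4x$. The same argument at depth $2^jd$ gives
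$$\|O^{(2^jd)}-O^{(2^{j+1}d)}\|\le4x^{2^j}.$$
For large $s$, $O^{(s)}$ equals the exact evolved observable. The bias is therefore at most $2x+4\sum_{j\ge0}x^{2^j}\le10x$. ∎

In case (c), $d_*(c(2d)^D)\le CJT\,F(d)$ for large $d\ge JT$, where $F(d)=\log^3d\,\log^2\log d$. The ratio $F(d)/\sqrt d$ is eventually decreasing. Choosing $d_{\rm loc}$ in that range with $CJT\,F(d_{\rm loc})\le d_{\rm loc}$ gives $\xi(d)\le\sqrt{d_{\rm loc}/d}$ for $d\ge d_{\rm loc}$, as stated after Theorem 2.

*Exact exponent (Theorem 3).—* Give a word of length $j$ in $\mathcal L_1,\mathcal L_2$ the weight $(2J)^j$. The weight of a series is the weighted sum of its absolute coefficients. By Lemma 1 with $\varphi=\pi/2$, each word is a combination of depth-$j$ circuits whose one-norm is at most its weight. Its diamond norm is also at most its weight.

Let $S$ be Leapfrog, and put
$$r=\lfloor d/6\rfloor,\qquad w=d-3r\ge d/2,\qquad x=4JT,\qquad u=x/r\le1 .$$
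Write $e^{\tau\mathcal L}=S(\tau)+\sum_{k\ge3}R_k$, where $R_k$ is homogeneous of degree $k$. The weight of $R_k$ is at most $2u^k/k!$.

Expand $(S+\sum_kR_k)^r$. Let $\Psi$ collect the products in which the factors $R_k$ have total degree at most $w$. Then $\Psi$ is a combination of circuits of depth $3r+w=d$, with one-norm at most
$$\Big(1+2\sum_{k\ge3}\frac{u^k}{k!}\Big)^r\le e^{ru^3}.$$

Let $Q=e^{T\mathcal L}-\Psi$, and expand its factors $S$ into words as well. Mark the total degree by $y$ and the degree from the $R_k$ by $z$. The generating function of the weights is then at most
$$\big[e^{uy}+2(e^{uyz}-1)\big]^r\le e^{xy(1+2z)}. \tag{14}$$

Take $y=1$ and $z=d/(4x)\ge6$. Every term of $Q$ has $z$-degree above $d/2$, so its total weight is at most $e^x(4ex/d)^{d/2}\le e^{-d/3}$.

Next take $z=1$ and $y=(d+1)/(3x)$. The part $Q_{>d}$, of total degree above $d$, then has weight at most $[3ex/(d+1)]^{d+1}$.

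Define $\Phi=\Psi+Q_{\le d}$. All of its circuits have depth at most $d$, and its weights sum to one, as setting $H_\mu=0$ shows. Its one-norm is at most $e^{x^3/r^2}+e^{-d/3}$, and $e^{T\mathcal L}-\Phi=Q_{>d}$. This proves Eq. (11). ∎
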